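# A short proof of the Vafa–Witten/Quasimaps correspondence for moduli spaces of Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nesterov showed that genus 1 quasimap invariants of moduli spaces of Higgs $\mathrm{SL}_r$- and $\mathrm{PGL}_r$-bundles on a curve $X$ are Vafa–Witten invariants of $X\times E$, where $E$ is an elliptic curve. We give a simpler proof. The two stability conditions are compared by a single elementary inequality, applied once to each projection of $X\times E$. The argument does not invoke the Bogomolov inequality or walls in the ample cone, and it treats all Brauer classes at once.

## 1. Introduction

### 1.1. Overview

According to Kapustin and Witten [KW], a gauge theory on a product of two curves becomes a $\sigma$-model when one curve is shrunk. The target is a moduli space of Higgs bundles on that curve. Nesterov proved the following enumerative form of this principle [N1, Theorem 5.27], and derived his mirror symmetry conjectures from it.

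Let $X$ be a smooth projective curve of genus $g\geq1$ and $E$ an elliptic curve. A check marks $\mathrm{SL}_r$-invariants, a hat marks $\mathrm{PGL}_r$-invariants, and a bullet marks counts up to translation by $E$. Section 2 recalls the definitions.

**Theorem 1.1.** *Let $0<d<r$ be coprime and let $a\in\mathbb Z_r$. If $w\neq0$, then*

- (a) $\check{\mathsf{QM}}^{a,\bullet}_{d,w}=\check{\mathsf{VW}}^{a,\bullet}_{d,w}=[\check{\mathsf{VW}}^{a}_{d,w}(B_w)]_t/r^2$,
- (b) $\hat{\mathsf{QM}}^{a,\bullet}_{d,w}=\sum_m\hat{\mathsf{VW}}^{m,a,\bullet}_{d,w}=\sum_m[\hat{\mathsf{VW}}^{m,a}_{d,w}(B_w)]_t$,
- (c) $\hat{\mathsf{VW}}^{0,a,\bullet}_{d,w}=[\check{\mathsf{VW}}^{a}_{d,w}(B_w)]_t/r^{2g+2}=\check{\mathsf{VW}}^{a,\bullet}_{d,w}/r^{2g}$.

*If $w=0$, then*

- (a) $\check{\mathsf{QM}}^{a}_{d,0}=\check{\mathsf{VW}}^{a}_{d,0}/r^2$,
- (b) $\hat{\mathsf{QM}}^{a}_{d,0}=\sum_m\hat{\mathsf{VW}}^{m,a}_{d,0}$,
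- (c) $\hat{\mathsf{VW}}^{0,a}_{d,0}=\check{\mathsf{VW}}^{a}_{d,0}/r^{2g+2}$.

In [N1] the rank is prime and the polarisation is $\mathcal O_X(1)\boxtimes\mathcal O_E(k)$ with $k\gg0$. We use only that $\gcd(r,d)=1$ and $k>\max(0,r^2w)$.

**Remark 1.2.** The statement corrects a misprint. For $w\ne0$, part (c) appears in [N1] with right-hand side $\check{\mathsf{VW}}^{a,\bullet}_{d,w}/r^{2g+2}$, which omits the factor $r^2$ from (a). The argument given there also yields $r^{2g}$, and this is the ratio used in [N1, Conjecture A]. By Theorem 1.1, the printed form holds only when both sides vanish. For $r=2$, $d=w=1$ and $g\geq2$, a non-zero value is computed in [N2], assuming independence of the polarisation.

### 1.2. The method

A quasimap from $E$ is a Higgs sheaf on $X\times E$ that is stable on a general fiber $X\times\{e\}$. The substance of the theorem is that this condition is equivalent to stability on the surface.

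In [N1] the equivalence rests on Langer's Bogomolov inequality for Higgs sheaves [La], Yoshioka's analysis of walls [Yo], and a restriction argument from [N3]. Non-trivial Brauer classes require a second proof, which uses the minimal rank of twisted sheaves and the primality of $r$.

We use the other projection instead. The Higgs field takes values in $\omega_X$, which is trivial along $E$. It therefore preserves the Harder–Narasimhan filtration in the direction of $E$. Computing the discriminant along this filtration proves one implication. The same computation in the direction of $X$ proves the other.

### 1.3. Plan of the paper

Section 2 contains the definitions. Section 3 compares the stability conditions. Section 4 deduces the theorem.

### 1.4. Relation to other work

The new part is the argument of Section 3, whose ingredients have precedents. Estimating the discriminant of a filtration by the Hodge index theorem is standard in the theory of suitable polarisations [HL, Yo]; see also [Ha] for effective bounds for ordinary sheaves. For untwisted sheaves, Lemma 3.2 is a special case of Moriwaki's relative Bogomolov inequality [Mo]. Our proof of it uses the easy genus 1 case of the cohomological criterion for semistability [Fa]. The invariance of destabilising subsheaves on elliptic fibers under a Higgs field is used in [Va, BP]. The two projections of $X\times E$ are exchanged, for a different purpose, in [N2].

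Section 4 reproves the formal steps of [N1, Section 5] in condensed form. Lemma 4.3 rests on an observation of Siebert [Si]. The idea of replacing a quotient by an insertion comes from [MO, Ob].

### 1.5. Notation and convention

The ground field is $\mathbb C$, base schemes $B$ are of finite type, and pullbacks along projections are suppressed. We put $S=X\times E$, so that $\omega_S=\omega_X$. The torus $T=\mathbb C^*$ scales Higgs fields by the character $\mathbf t$. Its equivariant parameter is $t$, and $[\dots]_t$ is the coefficient of $t$.

A class in $H^2(S)$ is written $(d,m,a)$. Here $d$ is its degree on $X\times\{e\}$, $a$ is its degree on $\{p\}\times E$, and $m\in H^1(X)\otimes H^1(E)$. We represent $a\in\mathbb Z_r$ by $0\leq a<r$. The discriminant is
$$\Delta(F)=c_1(F)^2-2\operatorname{rk}(F)\operatorname{ch}_2(F).$$

## 2. Moduli spaces and invariants

### 2.1. Higgs sheaves

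Let $Z$ be $X$ or $S$. A *family* on $Z$ over $B$ is a $B$-flat coherent sheaf $F$ of rank $r$ on $Z\times B$, with a traceless map $\phi\colon F\to F\otimes\omega_X$.

A *projective family* is given by such pairs étale locally on $Z\times B$. The gluing isomorphisms are specified up to units and satisfy the cocycle condition up to units. A family $F$ defines a projective family $\mathbb P(F)$. Projective families correspond to the generalised Higgs–Azumaya algebras of [N1] via
$$\mathcal A=R\mathcal End(F).$$
This dictionary is Lieblich's theorem that, locally, isomorphisms of the algebras $R\mathcal End(F)$ are isomorphisms of the sheaves $F$ modulo units [Li, Theorem 5.1.5].

The local representatives of a projective family with trivialised determinant form a $\mu_r$-gerbe. Its class $\delta\in H^2(Z\times B,\mu_r)$ is normalised by $\delta(\mathbb P(F))=c_1(F)\bmod r$. The gerbe carries a tautological twisted Higgs sheaf, again denoted by $F$, to which subsheaves, rational Chern classes and stability refer. Sheaves of homomorphisms between twisted sheaves are untwisted. In particular, $\mathcal A$ and $\Delta(F)=-\operatorname{ch}_2(\mathcal A)$ live on $Z\times B$. The definition gives the following property.

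**(P)** *A projective family lifts to a family $F$ if and only if $\delta$ maps to zero in $H^2(Z\times B,\mathbb G_m)$. The lifts $F\otimes P$ then form a torsor under $\operatorname{Pic}(Z\times B)$.*

### 2.2. Quasimaps

Fix $L\in\operatorname{Pic}^d(X)$. Since $\gcd(r,d)=1$, we can also fix $u\in K_0(X)$ with $\chi(u\cdot G)=1$ for $G$ of rank $r$ and degree $d$. For a family $G$ of degree $d$ on $X$, put $\lambda(G)=\det Rp_{B*}(u\cdot G)$. Then
$$\lambda(G\otimes P)=\lambda(G)\otimes P,\qquad P\in\operatorname{Pic}(B).\tag{1}$$

The stack $\check{\mathfrak M}$ parametrises families on $X$ with $\det G\in L\boxtimes\operatorname{Pic}(B)$, rigidified by a trivialisation of $\lambda(G)$. The stack $\hat{\mathfrak M}$ parametrises projective families on $X$ with $\delta=d$ on fibers.

The theta class on $\check{\mathfrak M}$ is $\Theta=c_1(Rp_{B*}(\theta\cdot G))$, where $\operatorname{ch}(\theta)\operatorname{td}_X=-r+d\,[\mathrm{pt}]$. Write $c_1(G)=d\,[\mathrm{pt}]+\nu$ with $\nu\in H^2(B)$. Grothendieck–Riemann–Roch gives
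$$\Theta=d\nu-r\,p_{B*}\operatorname{ch}_2(G)=\tfrac12\,p_{B*}\Delta(G).\tag{2}$$
The last expression makes sense for projective families and is the descent of $\Theta$ to $\hat{\mathfrak M}$. The gerbe class $\hat\alpha$ is the restriction of $\delta$ to $\{p\}\times\hat{\mathfrak M}$.

**Definition 2.1.** A *quasimap* is a map $f$ from $E$ to $\check{\mathfrak M}$ or $\hat{\mathfrak M}$ that sends all but finitely many points to stable Higgs bundles. Its degree is $\int_Ef^*\Theta$.

Let $\hat Q$ be the stack of quasimaps to $\hat{\mathfrak M}$ of degree $w$ with $f^*\hat\alpha=a$. Let $\check Q$ be the stack of quasimaps to $\check{\mathfrak M}$ of degree $w$ if $w\equiv da\bmod r$, and empty otherwise.

### 2.3. Moduli spaces of Higgs sheaves on $X\times E$

Fix $H_k=\mathcal O_X(1)\boxtimes\mathcal O_E(k)$, where each $\mathcal O(1)$ has degree 1 and $k>\max(0,r^2w)$ is rational. Fix also $\mathsf L\in L\boxtimes\operatorname{Pic}^a(E)$.

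**Definition 2.2.** The following moduli spaces parametrise Gieseker $H_k$-semistable objects on $S$ with $\Delta=2w$:

- $\check M_{\mathsf L}$, Higgs sheaves with $\det F\cong\mathsf L$;
- $\check M_u$, Higgs sheaves with $\det F\in L\boxtimes\operatorname{Pic}^a(E)$ and $\lambda(F)\cong L'$, where $L'\in\operatorname{Pic}(E)$ is fixed of the degree dictated by Riemann–Roch;
- $\hat M_m$, projective Higgs sheaves with $\delta=(d,m,a)$.

In the first two cases, families are taken up to line bundles on the base, and the conditions are imposed on the maps to Picard schemes. Since $w=da-r\operatorname{ch}_2$ and $\operatorname{ch}_2=da-c_2\in\mathbb Z$, these two spaces are empty unless $w\equiv da\bmod r$.

The curve $E$ acts by translation on $\check Q$, $\hat Q$ and $\hat M_m$. It acts on $\check M_u$ by translation followed by the unique twist that restores $\lambda(F)\cong L'$.

### 2.4. Invariants

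Let $\pi\colon Z\times B\to B$ be the projection and $\mathcal A_0$ the traceless part of $\mathcal A$. Put
$$\mathbb T_Z=\operatorname{Cone}\Big(R\pi_*\mathcal A_0\xrightarrow{[\,\cdot\,,\phi]}R\pi_*(\mathcal A_0\otimes\omega_X)\,\mathbf t\Big).$$
The virtual tangent complex of a Vafa–Witten space is $\mathbb T_S$. That of a quasimap space is $Rp_*f^*\mathbb T_X$, where $p$ is the projection along $E$ and $f$ is the universal map.

We take as given the foundations that define the Vafa–Witten invariants [TT, Ji, JK]: equivariant perfect obstruction theories with global resolutions, and properness of the $T$-fixed loci. Perfectness and properness for quasimaps then follow from Proposition 4.1.

Integrals are defined by localisation [GP], that is, $[M]^{\rm vir}=[M^T]^{\rm vir}/e(N^{\rm vir})$. On $[M/E]$ one uses the descended obstruction theory, relative to $BE$, as in [N2].

**Definition 2.3.** For $w=0$, the invariants $\check{\mathsf{QM}}^a_{d,0}$, $\hat{\mathsf{QM}}^a_{d,0}$, $\check{\mathsf{VW}}^a_{d,0}$, $\hat{\mathsf{VW}}^{m,a}_{d,0}$ are
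$$\int_{[M]^{\rm vir}}1\qquad\text{for }M=\check Q,\ \hat Q,\ \check M_{\mathsf L},\ \hat M_m.$$
For $w\neq0$, the invariants $\check{\mathsf{QM}}^{a,\bullet}_{d,w}$, $\hat{\mathsf{QM}}^{a,\bullet}_{d,w}$, $\check{\mathsf{VW}}^{a,\bullet}_{d,w}$, $\hat{\mathsf{VW}}^{m,a,\bullet}_{d,w}$ are
$$\frac1t\int_{[M/E]^{\rm vir}}1\qquad\text{for }M=\check Q,\ \hat Q,\ \check M_u,\ \hat M_m.$$
Finally, let $B_w=\frac rw[X\times\{0\}]$ and $\mu=\pi_*\big(\Delta(F)/2r\cdot B_w\big)$, where $F$ is the universal family. The invariants $\check{\mathsf{VW}}^a_{d,w}(B_w)$, $\hat{\mathsf{VW}}^{m,a}_{d,w}(B_w)$ are
$$\int_{[M]^{\rm vir}}e^{\mu}\qquad\text{for }M=\check M_{\mathsf L},\ \hat M_m.$$

**Remark 2.4.** The condition on $\det F$ along $X$ in $\check M_u$ is implicit in [N1]. We have also dropped a stray factor $1/t$ from the definition given there of the rational number $\hat{\mathsf{QM}}^a_{d,0}$.

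## 3. Stability

### 3.1. Two filtrations

In this section, sheaves on $S$ are torsion-free and may be twisted. Ranks and traces are arbitrary. Define
$$x(F)=\frac{c_1(F)\cdot[X\times\{e\}]}{\operatorname{rk}F},\qquad y(F)=\frac{c_1(F)\cdot[\{p\}\times E]}{\operatorname{rk}F}.$$
The $H_k$-slope is $kx+y$. For $F'\subset F$, put
$$\xi(F')=\operatorname{rk}F\operatorname{rk}F'\,\big(x(F')-x(F)\big),\qquad\eta(F')=\operatorname{rk}F\operatorname{rk}F'\,\big(y(F')-y(F)\big).$$
These are integers, because they are the fiber degrees of the untwisted sheaf $\mathcal Hom(F,F')$.

Call $F$ *$y$-semistable* if $\eta\leq0$ on all subsheaves. Call $(F,\phi)$ *$x$-semistable* if $\xi\leq0$ on all $\phi$-invariant subsheaves. Saturated subsheaves correspond to subbundles on the generic fiber of either projection. These notions are therefore ordinary semistability on the curves $E_{\mathbb C(X)}$ and $X_{\mathbb C(E)}$, and we obtain two Harder–Narasimhan filtrations with torsion-free factors:

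- the *$y$-filtration* of the sheaf $F$, with $y$-semistable factors of strictly decreasing $y$;
- the *$x$-filtration* of the pair $(F,\phi)$, with $x$-semistable factors of strictly decreasing $x$.

**Both filtrations are $\phi$-invariant.** For the second this holds by definition. For the first, $\omega_X$ is trivial on $E_{\mathbb C(X)}$, so $\phi$ is an endomorphism there, and endomorphisms preserve the Harder–Narasimhan filtration.

Semistability on curves is open and invariant under field extension. Hence an $x$-semistable Higgs sheaf is semistable on all but finitely many fibers $X\times\{e\}$. This includes the twisted case, since by Tsen's theorem the twist disappears over a finite extension of $\mathbb C(E)$.

### 3.2. Discriminants

**Lemma 3.1.** *Let $0=F_0\subset\dots\subset F_l=F$ be a filtration whose factors $G_i$ are torsion-free with $\Delta(G_i)\geq0$. Put $x_i=x(G_i)$ and $y_i=y(G_i)$. Then*
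$$\frac{\Delta(F)}2\ \geq\ -\sum_{j=1}^{l-1}(y_j-y_{j+1})\,\xi(F_j)\ =\ -\sum_{j=1}^{l-1}(x_j-x_{j+1})\,\eta(F_j).$$

*Proof.* Let $n,x,y$ be the rank and slopes of $F$. Put $n_i=\operatorname{rk}G_i$ and $D_i=c_1(G_i)/n_i-c_1(F)/n$. Additivity of the Chern character gives
$$\frac{\Delta(F)}n=\sum_i\frac{\Delta(G_i)}{n_i}-\sum_in_iD_i^2.$$
The rational divisor class
$$D_i-(x_i-x)[\{p\}\times E]-(y_i-y)[X\times\{e\}]$$
is orthogonal to both fibers, hence to an ample class. By the Hodge index theorem, its square $D_i^2-2(x_i-x)(y_i-y)$ is non-positive. Therefore
$$\frac{\Delta(F)}2\geq-\sum_inn_i(x_i-x)(y_i-y).$$
Now $nn_i(x_i-x)=\xi(F_i)-\xi(F_{i-1})$, with $\xi(F_0)=\xi(F_l)=0$. Summation by parts gives the first expression, and exchanging $x$ with $y$ gives the second. ∎

**Lemma 3.2.** *If $F$ is $y$-semistable, then $\Delta(F)\geq0$.*

*Proof.* Passing to the double dual does not increase $\Delta$ and does not change the generic fiber. So we may assume that $F$ is locally free.

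Let $K=\mathbb C(X)$, let $V$ be the restriction of $F$ to $E_K$, and let $V_i$ be the stable factors of $V$. If $P\in\operatorname{Pic}^0(E)$ and $\operatorname{Hom}(V,V\otimes P)\neq0$, then $V_i\cong V_j\otimes P$ for some $i,j$. Taking determinants leaves only finitely many possibilities for $P$, because $\operatorname{Pic}(E)\to\operatorname{Pic}(E_K)$ is injective.

Choose any other $P$, and consider the untwisted bundle $W=\mathcal End(F)\otimes P$. On the genus 1 curve $E_K$ it has degree 0 and no sections, hence no cohomology. Thus $R^1p_{X*}W$ has finite length, while $p_{X*}W$ is torsion-free of rank 0 and so vanishes. Since $\chi(\mathcal O_S)=0$ and $c_1(W)$ is numerically trivial, Riemann–Roch gives
$$\Delta(F)=-\chi(W)=\operatorname{length}R^1p_{X*}W\geq0.\qquad∎$$

### 3.3. Comparison of stabilities

**Proposition 3.3.** *Let $(F,\phi)$ have rank $r$, degree $d$ modulo $r$ on $X\times\{e\}$, and discriminant $2w$. For $k>\max(0,r^2w)$ the following are equivalent:*

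1. *$(F,\phi)$ is stable on all but finitely many fibers $X\times\{e\}$;*
2. *$(F,\phi)$ is slope stable with respect to $H_k$;*
3. *$(F,\phi)$ is slope semistable with respect to $H_k$.*

*In particular, they are equivalent to Gieseker semistability.*

*Proof.* By Lemma 3.2, we can apply Lemma 3.1 to the $y$-filtration of any Higgs sheaf. This gives
$$\frac{\Delta}2\geq\sum_{j=1}^{l-1}(y_j-y_{j+1})\big(-\xi(F_j)\big),\qquad y_1>\dots>y_l.\tag{3}$$
The $F_j$ are $\phi$-invariant, so *every $x$-semistable Higgs sheaf has $\Delta\geq0$.*

(1)⇒(2). Every invariant subsheaf $F'$ with $0<\operatorname{rk}F'<r$ has $\xi(F')\leq-1$. Applied to the $F_j$ in inequality (3), this gives $w\geq y_1-y_l$. Since $y(F')\leq y_1$ and $y(F)\geq y_l$, we get $\eta(F')\leq r^2w$. Hence
$$k\,\xi(F')+\eta(F')\leq-k+r^2w<0.$$

(2)⇒(3) is clear.

(3)⇒(1). Now let $F_\bullet$ be the $x$-filtration, and suppose that its length $l$ is at least 2. Its factors are $x$-semistable, so they have $\Delta\geq0$ and Lemma 3.1 applies. For $0<j<l$ we have $\xi(F_j)\geq1$, and slope semistability forces $\eta(F_j)\leq-k$. Therefore
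$$w\ \geq\ k(x_1-x_l)\ \geq\ k\big(x_1-x(F)\big)\ =\ \frac{k\,\xi(F_1)}{r\operatorname{rk}F_1}\ \geq\ \frac k{r^2},$$
a contradiction. So $(F,\phi)$ is semistable on all but finitely many fibers. It is stable on them because $\gcd(r,d)=1$. ∎

## 4. Vafa–Witten theory and quasimaps

### 4.1. Comparison of moduli spaces

**Proposition 4.1.** *There are $T\times E$-equivariant isomorphisms*
$$\hat Q\cong\coprod_m\hat M_m,\qquad\check Q\cong\check M_u.$$
*They preserve $(\mathcal A,\phi)$ and the virtual tangent complexes.*

*Proof.* A map $E\times B\to\hat{\mathfrak M}$ is a projective family $F$ on $S$ over $B$, of degree $d$ along $X$, that is flat over $E\times B$. By the fiberwise criterion, flatness means that no $F_b$ has $\mathcal O_E$-torsion. If $F_b$ is a bundle on a general fiber, its torsion is supported over finitely many points of $E$. In that case it is flat over $E$ exactly when it is torsion-free.

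By (2), the degree of the map is $\Delta(F_b)/2$. The class $f^*\hat\alpha$ is the last component of $\delta(F_b)$, and the middle component is locally constant in $b$. Proposition 3.3 now shows that $\hat Q$ and $\coprod_m\hat M_m$ have the same $B$-points.

For the second isomorphism, we may assume $w\equiv da\bmod r$. The same argument identifies $B$-points of $\check Q$ with families $F$ of stable Higgs sheaves on $S$ having $\Delta=2w$, $\det F\in L\boxtimes\operatorname{Pic}(E\times B)$ and trivialised $\lambda(F)$.

Let $a'$ be the degree of $F_b$ along $E$. Then $da'\equiv w\equiv da\bmod r$, so $a=a'+rj$ for an integer $j$. A twist by a line bundle of degree $j$ on $E$ gives $F_b$ the Chern character prescribed in $\check M_u$. By (1), $j=\deg L'$. Hence $F\mapsto F\otimes L'$ maps $\check Q$ to $\check M_u$, with inverse $F\mapsto F\otimes\lambda(F)^{-1}$.

Both isomorphisms are equivariant and leave $(\mathcal A,\phi)$ unchanged. Base change gives $Rp_*f^*\mathbb T_X\cong\mathbb T_S$. ∎

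**Lemma 4.2.** *The maps*
$$\check M_{\mathsf L}\to\check M_u,\quad F\mapsto F\otimes\lambda(F)^{-1}\otimes L',\qquad\text{and}\qquad\check M_{\mathsf L}\to\hat M_0,\quad F\mapsto\mathbb P(F),$$
*are finite étale of degrees $r^2$ and $r^{2g+2}$. They are $T$-equivariant and preserve $(\mathcal A,\phi)$.*

*Proof.* The last sentence is clear. Étale locally on $B$, a $B$-point of either target is represented by a family $F$ with $c_1=(d,0,a)$. For $\check M_u$ this is the definition. For $\hat M_0$, proper base change gives $\delta=c_1(\mathsf L)$ in $H^2(S\times B,\mu_r)$, étale locally on $B$. By (P) there is then a lift $F$, and by the Kummer sequence it can be twisted to have determinant $\mathsf L$.

Put $Y=E$ in the first case and $Y=S$ in the second. The points of $\check M_{\mathsf L}$ above $F$ are the twists $F\otimes P$, where $P$ is a point of $\operatorname{Pic}(Y)$ satisfying
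$$P^{r}=\mathsf L\otimes(\det F)^{-1}.$$
Distinct $P$ give distinct points of the fiber, by (1) and (P) respectively. Every such $P$ lies in $\operatorname{Pic}^0(Y)$, since $H^2(Y,\mathbb Z)$ is torsion-free.

Each map is therefore locally a base change of multiplication by $r$ on $\operatorname{Pic}^0(Y)$. This abelian variety has dimension $1$ in the first case and $g+1$ in the second. ∎

### 4.2. Obstruction theory

**Lemma 4.3.** *Let $\rho\colon M'\to M$ be one of the maps in Proposition 4.1 or Lemma 4.2. For $\gamma\in H_T^*(M,\mathbb Q)$,*
$$\int_{[M']^{\rm vir}}\rho^*\gamma=\deg\rho\int_{[M]^{\rm vir}}\gamma.$$

*Proof.* Since $T$ is connected and $\rho$ is finite étale, $M'^T=\rho^{-1}(M^T)$. The formula is immediate if $M'$ carries the obstruction theory pulled back from $M$. That theory has the same equivariant virtual tangent complex as the given one. It suffices to know that a virtual class depends only on the $K$-class of this complex.

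This is Siebert's theorem [Si, Theorem 4.6], and the proof for Deligne–Mumford stacks runs as follows. A resolution $[V_0\to V_1]$ presents the intrinsic normal cone as $[C/V_0]$, with $C\subset V_1$. The virtual class is the part of expected dimension of
$$c(V_1)\cap s(C)=c(V_1-V_0)\cap\big(c(V_0)\cap s(C)\big).$$
Given another presentation $[C'/V_0']$, the fiber product of $C$ and $C'$ over the intrinsic normal cone is an extension of $C$ by $V_0'$ and of $C'$ by $V_0$. Hence $c(V_0)\cap s(C)=c(V'_0)\cap s(C')$. The two Segre class formulas used here are [Fu, Examples 4.1.8 and 4.1.6(c)]. ∎

### 4.3. Rigidification

**Lemma 4.4.** *Let $w\neq0$, and let $M$ be $\check Q$, $\hat Q$, $\check M_u$ or $\hat M_m$. Then $E$ acts on $M$ with finite stabilisers, and*
$$\frac1t\int_{[M/E]^{\rm vir}}1=\Big[\int_{[M]^{\rm vir}}e^{\mu}\Big]_t.$$

*Proof.* The class $\mu$ is the integral over $X$ of $\Delta/2w$, restricted to $X\times\{0\}\times M$. Pull back the universal family along the orbit map $E\to M$ of a point $F$. Its restriction to $X\times\{0\}\times E$ is $F$ itself, up to a twist. So $\mu$ has degree $\Delta(F)/2w=1$ on $E$. In particular, no stabiliser is all of $E$, and stabilisers are finite.

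Every homomorphism from a torus to $E$ is trivial, so $[M/E]^T=[M^T/E]$. The projection $q\colon M^T\to[M^T/E]$ is a base change of the smooth proper map $\mathrm{pt}\to BE$. Relative virtual classes commute with flat base change [BF, Proposition 7.2], whence $q^*[M/E]^{\rm vir}=[M]^{\rm vir}$. Since $q_*\mu=1$, the projection formula gives
$$\int_{[M/E]^{\rm vir}}1=\int_{[M]^{\rm vir}}\mu.$$
Finally, $\mathbb T_S$ has rank 0 by Serre duality, so $\int_{[M]^{\rm vir}}\mu^n\in\mathbb Q\,t^n$. The right-hand side is thus the term of $\int_{[M]^{\rm vir}}e^\mu$ that is linear in $t$. ∎

### 4.4. Comparison of invariants

*Proof of Theorem 1.1.* Put
$$I(M)=\int_{[M]^{\rm vir}}1\quad\text{if }w=0,\qquad I(M)=\Big[\int_{[M]^{\rm vir}}e^\mu\Big]_t\quad\text{if }w\neq0.$$
The class $\mu$ depends only on $\mathcal A$. Hence Lemma 4.3 gives
$$I(\check Q)=I(\check M_u)=\frac{I(\check M_{\mathsf L})}{r^2},\qquad I(\hat Q)=\sum_mI(\hat M_m),\qquad I(\hat M_0)=\frac{I(\check M_{\mathsf L})}{r^{2g+2}}=\frac{I(\check M_u)}{r^{2g}}.$$
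For $w=0$, these identities contain (a), (b) and (c). For $w\neq0$, Lemma 4.4 identifies $I(\check Q)$, $I(\hat Q)$, $I(\check M_u)$ and $I(\hat M_m)$ with the corresponding bulleted invariants, and the same identities become (a), (b) and (c). ∎
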